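\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb P}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\title[The typical game of Bulgarian solitaire]{The typical number of moves and the typical cycle in Bulgarian solitaire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the average number of moves that Bulgarian solitaire with $n$ cards needs to reach a cycle is within $O(\sqrt n)$ of the worst case, which is of order $n$. We also identify the cycle reached by a typical partition, up to a bounded number of choices. Hence the graph of the game always has a component containing a positive fraction of all partitions, even when the number of components is exponential in $\sqrt n$.
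\end{abstract}

\maketitle

\section{Introduction}

\emph{Bulgarian solitaire}, made popular by Gardner \cite{Gar}, is played with $n$ cards split into piles. A move takes one card off every pile and gathers these cards into a new pile. The positions are the partitions of $n$, and conjugation turns the game into the monotone case of \emph{open mancala} \cite[Section 6]{MPR}. Write $n=k(k+1)/2+r$ with $0\le r\le k$. Every game ends in a cycle, and the cycles correspond to the necklaces with $r$ black and $k+1-r$ white beads \cite{Bra}.

What happens before the cycle has been studied from the two ends of the graph of the game. At the far end is the largest number $D(n)$ of moves needed to reach a cycle. Igusa \cite{Igu} and Etienne \cite{Eti} found it for $r=0$. Griggs and Ho \cite{GrHo} gave a lower bound for every $n$ and conjectured that it is exact, and Musesti, Paolini and Reale \cite{MPR} solved the corresponding problem for open mancala. At the near end, Eriksson and Jonsson \cite{ErJo}, Pham \cite{Pha}, and Harris and Nguyen \cite{HaNg} counted partitions lying close to a cycle. These results do not say how long most games last or where they end. To our knowledge neither question has been answered, even to first order. (In Popov's solitaire \cite{Pop} the moves are random; here only the initial position is.)

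Our main result, Theorem \ref{teo:main}, answers both questions for every $n$. For a uniformly random partition of $n$ the number of moves is
\[
k\max\{r,k-r\}+O(k)=D(n)-O(\sqrt n),
\]
in probability and on average. Thus almost every game is nearly a longest one. Moreover, the necklace that is reached consists of one black run and one white run, except for a number of beads that is bounded in probability. In particular, for every $\delta>0$ a number of cycles depending only on $\delta$ attracts all but a fraction $\delta$ of the partitions.

In Section \ref{sec:ramps} we trace the game backwards in time. This extends the backward tracing of patterns in \cite{GrHo}, and it is related to the increasing plateaus of \cite{MPR}. Section \ref{sec:upper} gives an upper bound for $D(n)$ with error $O(\sqrt n)$; we do not address its exact value. The core of the paper is Section \ref{sec:lower}, where we show that for most partitions the relevant backward paths all stay within bounded distance of one another at the start of the game. In Section \ref{sec:triangular} we show that the order $\sqrt n$ cannot be improved.

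\section{Notations and setting}\label{sec:notations}

Throughout the paper
\[
T_k=\frac{k(k+1)}2,\qquad n=T_k+r,\qquad k\ge1,\quad 0\le r\le k,\qquad m=\max\{r,k-r\}.
\]
The letters $C$ and $\epsilon$ denote positive absolute constants, which may change from one occurrence to the next.

\begin{definition}[Depth]
The \emph{depth} $d(\lambda)$ of a partition $\lambda$ is the least number of moves that turn it into a periodic partition. The maximum of $d(\lambda)$ over the partitions of $n$ is $D(n)$.
\end{definition}

We shall use two classical results.

\begin{theorem}[\cite{Bra}]\label{teo:brandt}
The periodic partitions of $n$ are $(k+b_0,k-1+b_1,\dots,1+b_{k-1},b_k)$, where $b\in\{0,1\}^{k+1}$ has $r$ ones. A move rotates $b$ by one place.
\end{theorem}

Along a cycle, the number of piles minus $k$ is therefore a binary sequence of period $k+1$ with $r$ ones per period. One period, taken up to rotation, is the \emph{necklace} of the cycle, and it determines the cycle.

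\begin{theorem}[\cite{Igu,Eti}]\label{teo:igusa}
We have $D(T_k)=k(k-1)$, and $D(n)\le k(k+1)$ in general.
\end{theorem}

The second statement follows from the first because moves preserve inclusion of Young diagrams.

\subsection{The sequence of pile counts}

Fix a partition $\lambda$ of $n$, and let $L(t)$ be the number of its parts of size at least $t$. Let $c_t$ be the number of piles just before move $t=1,2,\dots$ The pile formed at move $s$ has $c_s$ cards, so it loses its last card at move
\[
\tau(s)=s+c_s .
\]
If $e_t$ is the number of piles emptied at move $t$, then
\begin{gather}
c_t=L(t)+\#\{s<t:\tau(s)\ge t\},\label{eq:count}\\
c_{t+1}=c_t+1-e_t,\qquad \tau(t+1)=\tau(t)+2-e_t.\label{eq:step}
\end{gather}
In particular $\tau$ increases by at most $2$ at each step.

\begin{definition}[Old piles]
Let $\beta=\min\tau$ and fix $a$ with $\tau(a)=\beta$. The initial piles and the piles formed before move $a$ are called \emph{old}. For $t>\beta$, the number of old piles present before move $t$ is
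\[
G(t)=L(t)+\#\{s<a:\tau(s)\ge t\}.
\]
A time $t>\beta$ is \emph{late} if $G(t)=0$.
\end{definition}

No new pile is emptied before move $\beta$, so
\begin{equation}\label{eq:first}
c_t=L(t)+t-1,\qquad \tau(t)=L(t)+2t-1\qquad\text{for }t\le\beta .
\end{equation}
It follows that $\beta=\min_{s\ge1}(L(s)+2s-1)$.

\begin{remark}\label{rem:window}
For $t\ge k$ put $R_t=\sum_{i=0}^{k-1}(c_{t-i}-k)$. After move $t$, the pile formed at move $t-i$ has $\max\{c_{t-i}-i,0\}$ cards. Hence $R_t\le r$, and among any $k$ consecutive pile counts one is at most $k+1$. If $c_{t-k+1},\dots,c_t\ge k$, then $r-R_t$ is the number of cards that lie, after move $t$, outside the $k$ most recent piles.
\end{remark}

\section{Chains and ramps}\label{sec:ramps}

\begin{definition}[Parents]
The \emph{left parent} and the \emph{right parent} of a time $t>\beta$ are
\[
t^-=\max\{s:\tau(s)<t\},\qquad t^+=\min\{s\ge a:\tau(s)\ge t\}.
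\]
\end{definition}

Both lie in $[a,t-1]$. They are discrete analogues of the extremal backward characteristics of Dafermos \cite{Daf}. By \eqref{eq:count}, $c_t-G(t)$ counts the $s\in[a,t-1]$ with $\tau(s)\ge t$. Every $s\in(t^-,t)$ is counted and no $s<t^+$ is, so
\begin{equation}\label{eq:parents}
c_{t^-}\le t-t^--1\le c_t-G(t)\le t-t^+\le c_{t^+}.
\end{equation}

\begin{definition}[Chains]
Starting from $t$, take left parents until a time at most $\beta$ is reached. This gives the \emph{left chain} $t_0<\dots<t_N=t$. Put $t_{-1}=0$, $G_0=L$ and $G_i=G$ for $i\ge1$, and define
\[
N^-(t)=N,\qquad W^-(t)=\sum_{i=0}^N(i+1)G_i(t_i).
\]
The \emph{right chain}, $N^+(t)$ and $W^+(t)$ are defined in the same way with right parents.
\end{definition}

\begin{lemma}\label{teo:chains}
For $0\le j\le N$, the left chain of $t$ satisfies
\begin{equation}\label{eq:left}
t_j-t_{j-1}\le c_t+1-\sum_{i\ge j}G_i(t_i),
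\end{equation}
and the right chain satisfies
\begin{equation}\label{eq:right}
c_{t_j}\ge c_t-\sum_{i>j}G_i(t_i),\qquad t_j-t_{j-1}\ge c_t-\sum_{i\ge j}G_i(t_i).
\end{equation}
Consequently
\begin{equation}\label{eq:total}
t+W^-(t)\le(N^-(t)+1)(c_t+1),\qquad t+W^+(t)\ge(N^+(t)+1)c_t .
\end{equation}
\end{lemma}

\begin{proof}
For the left chain, iterating \eqref{eq:parents} gives $c_{t_j}\le c_t-\sum_{i>j}G_i(t_i)$. Moreover $t_j-t_{j-1}\le c_{t_j}+1-G_j(t_j)$, by \eqref{eq:parents} if $j\ge1$ and by \eqref{eq:first} if $j=0$. The right chain is treated in the same way. Summing over $j$ gives \eqref{eq:total}.
\end{proof}

To combine the two inequalities \eqref{eq:total} we must compare $N^-$ with $N^+$.

\begin{definition}[Ramp]
A pair of times $(t,t')$ has \emph{length} $\ell=t'-t$ and \emph{rise} $R=c_{t'}-c_t$. It is a \emph{ramp} if either $R\ge1$ and $\ell\ge2$, or $R=0$ and $\ell\ge8$.
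\end{definition}

As an example, the partition \texttt{3 3 2 1 1} has $\beta=6$ and pile counts
\begin{center}
\texttt{5 4 4 3 4 5 4 3 4 4 5 3 4 4} \dots
\end{center}
The left chain of $12$ is $4,8,12$, the right chain of $14$ is $6,10,14$, and the pairs $(4,6)$, $(8,10)$, $(12,14)$ are ramps.

\begin{lemma}\label{teo:ramp}
Let $(t,t')$ be a ramp of length $\ell$ and rise $R$, with $t>\beta$ and $t^->\beta$. Then $(t^-,t'^+)$ is a ramp of length at most $\ell-R+1$ and rise at least $R$. Consequently every ramp satisfies $N^-(t)\le N^+(t')$.
\end{lemma}

\begin{proof}
By \eqref{eq:step}, exactly $\ell-R$ piles are emptied at the moves of $I=[t,t'-1]$. Clearly $t^-\ne t'^+$. Suppose that $t'^+<t^-$, so that $\tau$ crosses $I$ upwards twice.

On $[a,t'^+]$ the function $\tau$ goes from below $t$ to at least $t'$, with steps at most $2$. It takes one of any two consecutive values of $I$, which accounts for at least $\lfloor\ell/2\rfloor$ emptied piles.

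For the same reason $\tau$ takes one of the values $s,s+1$ whenever $s>\beta$. Hence $e_s+e_{s+1}\ge1$, that is $\tau(s+2)\le\tau(s)+3$. Given $y\in I$, let $s\ge t^->\beta$ be the last time with $\tau(s)<y$. Then $\tau(s+1)\in[y,y+1]$ and $\tau(s+2)\in[y,y+2]$. Splitting $I$ into blocks of three values and a remainder, we find at least $\lfloor2\ell/3\rfloor$ further emptied piles, all formed after $t^-$.

Now $\lfloor\ell/2\rfloor+\lfloor2\ell/3\rfloor$ is at least $\ell$ for $\ell\ge2$ and exceeds $\ell$ for $\ell\ge8$. In both cases of the definition it exceeds $\ell-R$, a contradiction.

So $t^-<t'^+$. Let $\ell'$ and $R'$ be the length and rise of this pair. Every $s$ strictly between its ends has $\tau(s)\in I$, so $\ell'\le\ell-R+1$. Also
\[
2\ell'\ge\ell'+R'=\tau(t'^+)-\tau(t^-)\ge\ell+1 .
\]
Hence $R'\ge R$ and $\ell'\ge2$, and if $R'=0$ then $\ell'>\ell\ge8$. The pair is a ramp.

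The last assertion is clear if $N^-(t)\le1$, and in general it follows by induction.
\end{proof}

The next statement is essentially the lemma of Griggs and Ho \cite{GrHo} on the patterns $x-1,x,\dots,x,x+1$.

\begin{corollary}\label{teo:plateau}
If $t<t'$ and $c_{t'}\ge c_t+2$, then $t\le(t'-t)(c_t+1)$.
\end{corollary}

\begin{proof}
The pair is a ramp, and each application of Lemma \ref{teo:ramp} shortens it while keeping its rise at least $2$. By induction $N^-(t)\le t'-t-1$. Now use \eqref{eq:total}.
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{proposition}\label{teo:upper}
We have $D(n)\le km+Ck$.
\end{proposition}

\begin{proof}
For $r\le6$ this follows from Theorem \ref{teo:igusa}. Let $r\ge7$, and put $M=m+7$ and $t^*=M(k+3)$. Notice that $2M>k$ and $t^*\ge n+k$. By Corollary \ref{teo:plateau},
\begin{equation}\label{eq:slow}
t>t^*,\ c_t\le k+2\quad\Longrightarrow\quad c_s\le c_t+1\ \text{ for }t\le s\le t+M .
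\end{equation}
Remark \ref{rem:window} and \eqref{eq:step} give $c_s\le2k$ for $s\ge k$. The same remark and two applications of \eqref{eq:slow} give $c_s\le k+3$ for $s\ge t^*+k$. The initial piles and those formed before move $k$ are gone after move $n+k$. Hence, after any move $t\ge t^*+3k$, every pile was formed with at most $k+3$ cards, and at most $3+2+1=6$ cards lie outside the $k$ most recent piles.

Suppose that there is a time $t\ge t^*+2k$ with $c_t<k$, and take the last one. Then $c_t=k-1$. By \eqref{eq:slow} the next $M$ pile counts equal $k$, and the following $M$ are at most $k+1$. So $R_{t+k}\le\max\{k-M,0\}\le r-7$, whereas Remark \ref{rem:window} gives $R_{t+k}\ge r-6$. Therefore $c_t\ge k$ for $t\ge t^*+2k$.

Suppose next that $c_t\ge k+2$ for some $t\ge t^*+3k$. By \eqref{eq:slow} the previous $\min\{M,k-1\}$ pile counts exceed $k$. So $R_t\ge\min\{M,k-1\}+2>r$, which is impossible.

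Thus $c_t\in\{k,k+1\}$ for $t\ge t^*+3k$. After move $t^*+4k+3$ all piles were formed at such times, and the position is periodic by Theorem \ref{teo:brandt}.
\end{proof}

\section{Lower bound}\label{sec:lower}

\subsection{Focused partitions}

We first isolate a deterministic property that forces a long game.

\begin{definition}[Focus]
Let $w\ge0$ be an integer. A partition is \emph{$w$-focused} if there is an integer $Z\in[0,k]$ such that, for all late times $t$,
\[
c_t\le k+1\ \Longrightarrow\ W^-(t)\ge Z,\qquad\qquad c_t\ge k\ \Longrightarrow\ W^+(t)\le Z+w .
\]
\end{definition}

Let $(t,t')$ be a ramp of late times in such a game, with $c_t\le k+1$ and $c_{t'}\ge k$. By \eqref{eq:total} and Lemma \ref{teo:ramp}, the integer $j=N^-(t)+1$ satisfies
\begin{equation}\label{eq:pin}
t+Z\le j(c_t+1),\qquad t'+Z+w\ge j\,c_{t'} .
\end{equation}

\begin{proposition}\label{teo:focus}
If $\lambda$ is $w$-focused, then $d(\lambda)\ge k(m-w-33)$. Moreover the necklace of its cycle has one of the forms
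\begin{equation}\label{eq:necklace}
U\,1\cdots1\,0\cdots0,\qquad U\,1\cdots1\,01\,0\cdots0,
\end{equation}
where $U$ is a word of length at most $w+1$ and the runs may be empty.
\end{proposition}

\begin{proof}
We may assume $w<k$. Put $d=d(\lambda)$. By Remark \ref{rem:window}, $a<\beta\le2k+1$. After move $\max\{d,2k\}$ no pile has more than $k+1$ cards, so every $t>d+3k+1$ is late.

Consider the $k+1$ times $t\in[d+3k+10,d+4k+10]$. If $c_t=k$, then $(t,t+8)$ is a ramp, and \eqref{eq:pin} gives
\[
-j-w-8\le t+Z-j(k+1)\le0 .
\]
If $c_t=k+1$, then $(t-8,t)$ is a ramp, and \eqref{eq:pin} gives
\[
-w\le t+Z-j(k+1)\le j+8 .
\]
In both cases $jk\le t+Z+w+8$, so $j\le d/k+24$. Our times are distinct modulo $k+1$, so there are at most $d/k+w+33$ of each kind. There are $k+1-r$ of the first kind and $r$ of the second, which proves the bound on $d$.

Now let $t$ be large, with $c_t=k$, $c_{t'}=k+1$ and $t'\ge t+2$. By \eqref{eq:pin} the interval $[t+Z,t'+Z]$ meets one of the intervals $[j(k+1)-w,j(k+1)]$. Hence, in the $k-w$ beads between two consecutive such intervals, no $0$ is followed by a $1$ at distance two or more. This gives \eqref{eq:necklace}.
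\end{proof}

\subsection{Typical partitions}

From now on $n$ is large. Put
\[
h=\frac{\sqrt{6n}}\pi,\qquad J=\lceil h^{1/20}\rceil,\qquad\kappa=\frac\pi{\sqrt3}=1.8137\ldots,\qquad\Lambda(z)=-\log(1-e^{-z}),
\]
so that $k=\kappa h+O(1)$. Let $L'$ be the function $L$ of the conjugate partition. For positive integers $s,y$ we have $L'(y)\ge s$ if and only if $L(s)\ge y$.

Let $\PP_n$ be the uniform measure on the partitions of $n$. Let $\PP$ be the probability measure on all partitions that is proportional to $e^{-|\lambda|/h}$. It is invariant under conjugation, and under $\PP$ the multiplicities $\nu_s$ of the parts are independent geometric variables of ratio $e^{-s/h}$. Following Fristedt \cite{Fri}, we use that $\PP_n$ is $\PP$ conditioned on $|\lambda|=n$, and that
\begin{equation}\label{eq:fristedt}
\PP(|\lambda|=n)\sim(96n^3)^{-1/4}\ge\epsilon h^{-3/2}.
\end{equation}

\begin{definition}[Typical partition]
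A partition of $n$ is \emph{typical} if both $L$ and $L'$ vanish beyond $Jh$ and differ from $h\Lambda(t/h)$ by at most $h^{3/4}$ at every $t\ge h/100$.
\end{definition}

The following is a quantitative form of the well-known limit shape \cite{Ver}.

\begin{lemma}\label{teo:typical}
The $\PP_n$-probability of not being typical is at most $C\exp(-\epsilon h^{1/20})$.
\end{lemma}

\begin{proof}
Under $\PP$, a part larger than $Jh$ occurs with probability at most $Che^{-J}$. For $t\ge h/100$ the variable $L(t)$ has mean $h\Lambda(t/h)+O(1)$. After centering, its logarithmic moment generating function is at most $Ch\theta^2$ for $|\theta|\le1/200$. So a deviation of $h^{3/4}/2$ has probability at most $2\exp(-\epsilon h^{1/2})$. Sum over $t\le Jh$, do the same for $L'$, and divide by \eqref{eq:fristedt}.
\end{proof}

For local events we cannot afford to lose the factor $h^{3/2}$.

\begin{lemma}\label{teo:transfer}
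Suppose that the event $E$ depends only on the $\nu_s$ with $s\notin[h/2,h]$ and on the sum of the remaining $\nu_s$. Then $\PP_n(E)\le C\,\PP(E)+Ce^{-\epsilon h}$.
\end{lemma}

\begin{proof}
Pair the integers of $[h/2,h]$ symmetrically about their midpoint, so that the differences within the pairs are distinct. Condition on the sum of the two multiplicities in each pair and on all unpaired multiplicities. This determines whether $E$ holds, and it leaves the pairs independent.

Outside an event of probability $e^{-\epsilon h}$, at least $\epsilon h$ pairs have sum $1$. In such a pair the part takes each of the two sizes with probability at least $1/3$. We may therefore generate it by tossing a fair coin with probability $2/3$, and by some other rule otherwise. Except with probability $e^{-\epsilon h}$, at least $\epsilon h$ fair coins are tossed.

By a theorem of S\'ark\"ozy and Szemer\'edi \cite{SaSz}, at most $C2^pp^{-3/2}$ subsets of a set of $p$ distinct positive integers have the same sum. Given everything but the fair coins, the probability that $|\lambda|=n$ is thus at most $Ch^{-3/2}$. Hence $\PP(E,|\lambda|=n)\le Ch^{-3/2}\PP(E)+2e^{-\epsilon h}$, and \eqref{eq:fristedt} concludes the proof.
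\end{proof}

\subsection{A monotone system}

We now express the chains in terms of $L$ and $L'$ alone. Let $v=(t_0,\dots,t_J,y_1,\dots,y_J)$ be a vector of positive integers. We say that $t_j$ and $y_j$ have \emph{index} $j$, and we put
\[
F_0=L(t_0),\qquad F_i=L(t_i)+L'(y_i)\quad(i\ge1),\qquad W(v)=\sum_{i=0}^J(i+1)F_i .
\]
For an integer $X$, let $\Psi_X(v)$ be the vector with coordinates
\begin{equation}\label{eq:psi}
\tilde t_j=(j+1)X-\sum_{i=0}^J(\min\{i,j\}+1)F_i,\qquad\tilde y_j=\tilde t_j-2L'(y_j).
\end{equation}
The map $\Psi_X$ preserves the coordinatewise order, and $W$ is nonincreasing.

Put $V=k+2$, and consider the disjoint \emph{windows}
\[
I_0=[V-0.6h,\,V],\qquad I_j=[(j+1)V-h,\,(j+1)V]\quad(1\le j\le J).
\]
The \emph{box} is the set of vectors whose coordinates of index $j$ lie in $I_j$. Let $A_j$ be the least integer of $I_j$, and let $\mu_j=|\Lambda'(A_j/h)|=1/(e^{A_j/h}-1)$. Since $A_0/h\to1.2137\ldots$, $A_1/h\to2.6275\ldots$ and $e^\kappa>6$, we have
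\begin{equation}\label{eq:mu}
\Lambda(A_0/h)<0.353,\qquad\mu_0<0.43,\qquad\Lambda(A_j/h)\le\mu_j<0.078\cdot6^{1-j}\quad(j\ge1).
\end{equation}
We shall use $\sum_{j\ge1}6^{1-j}=1.2$ and $\sum_{j\ge1}(j+1)6^{1-j}=2.64$.

\begin{definition}[Barrier]
The vectors $v$ of the box with $v\le\Psi_V(v)$ form a set closed under coordinatewise maxima. If it is nonempty, its greatest element $\gamma$ is the \emph{barrier} of the partition.
\end{definition}

\begin{lemma}\label{teo:barrier}
A typical partition has a barrier, and $\gamma=\Psi_V(\gamma)$. The coordinates of $\gamma$ of index $j$ are at least $A_j+h/20$, and $Z:=W(\gamma)<0.77h$. Moreover $W^-(t)\ge Z$ for every late $t$ with $c_t\le k+1$.
\end{lemma}

\begin{proof}
By \eqref{eq:mu}, every $v$ in the box satisfies
\[
\sum_iF_i<0.545h,\qquad W(v)<0.77h,\qquad 2L'(y_j)<0.16h .
\]
So $\Psi_V$ maps the box into itself, with a margin $h/20$ above the lower ends of the windows. In particular $\gamma$ exists. The vector $\Psi_V(\gamma)\ge\gamma$ belongs to the set that defines $\gamma$, so it equals $\gamma$. Every positive vector $v\le\Psi_V(v)$ satisfies $v\le\gamma$, because $\max\{v,\gamma\}$ belongs to that set too.

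Take the left chain of $t$ and continue it beyond $t$ with steps $V$. Since $G$ vanishes at the new points, \eqref{eq:left} holds for all $j\ge0$ with $V$ in place of $c_t+1$. For $j\ge1$, let $s\le a$ be the first time with $\tau(s)<t_j$, and put $y_j=t_j-2s+1$. By \eqref{eq:first}, $L(s)<y_j$, so $y_j\ge1$ and $L'(y_j)\le s-1$. Hence
\[
L(t_j)+L'(y_j)\le G(t_j),\qquad y_j\le t_j-2L'(y_j).
\]
Summing \eqref{eq:left}, we see that the resulting vector satisfies $v\le\Psi_V(v)$. So $v\le\gamma$, and $W^-(t)\ge W(v)\ge Z$.
\end{proof}

Right chains satisfy the opposite inequality, but we must also show that they cannot fall far below the barrier. This is where the form of the limit shape matters.

\begin{lemma}\label{teo:rightchain}
Let $\lambda$ be typical and let $t$ be late with $c_t\ge k$. Then there is a vector $v\ge\Psi_k(v)$ with $W(v)\ge W^+(t)$ whose coordinates of index $j$ are at least $A_j$, for every $j$.
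\end{lemma}

\begin{proof}
All errors $o(h)$ below are uniform over typical partitions. The function
\[
f(z)=\Lambda(z)+2z=\log\frac{e^{3z}}{e^z-1}
\]
is strictly convex, with minimum $z_0=\log(27/4)$ at $\log(3/2)$. Put $z_1=f(z_0)=3.979\ldots$ By \eqref{eq:first}, $\tau(s)=hf(s/h)+o(h)$ for $h/100\le s\le\beta$, while $L(s)>4h$ for smaller $s$. Hence
\[
a=h\log(3/2)+o(h),\qquad\beta=z_0h+o(h),\qquad\tau(\beta)=z_1h+o(h).
\]
Direct substitution gives
\begin{equation}\label{eq:values}
f(\log1.155),\ f(\log2.42)<\log10,\qquad f(\log1.07),\ f(\log3.6)<\log18 .
\end{equation}

\textbf{Step 1: the old piles.}
For $u\ge h\log18$, let $s$ be the last time before $a$ with $\tau(s)\ge u$, or $s=0$ if there is none. Put $y(u)=u-2s$. By \eqref{eq:first}, $L'(y(u))\ge s$, and by \eqref{eq:values}, $s<0.07h$. Therefore
\begin{equation}\label{eq:y}
G(u)\le L(u)+L'(y(u)),\qquad y(u)\ge u-2L'(y(u)),\qquad y(u)\ge u-0.14h .
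\end{equation}
In particular $G$ vanishes beyond $(J+1)h$. Since $\Lambda(3.97)+\Lambda(3.83)<0.042$ and $\Lambda(z+1.7)\le0.19\Lambda(z)$, we get
\begin{equation}\label{eq:G}
G(u)\le0.042\cdot0.19^i\,h+2h^{3/4}\qquad\text{for }u\ge(3.97+1.7i)h,\quad i=0,1,\dots
\end{equation}

\textbf{Step 2: the points $t_j$ with $j\ge2$.}
Continue the right chain of $t$ with steps $k$, so that the second inequality of \eqref{eq:right} holds for all $j\ge0$ with $k$ in place of $c_t$. We have $t>5h$, because $L(5h)>0$, while $\tau\le4h$ on $[a,\beta]$. Hence $N^+(t)\ge2$. Since $t_2^+=t_1>\beta$, we have $\tau(s)<t_2$ for all $s\in[a,\beta]$. In particular $t_2>\tau(\beta)>3.97h$.

Let $j\ge2$, and suppose that $t_i-t_{i-1}\ge1.7h$ for all $i>j$. Only $O(J)$ of the terms $G(t_i)$ with $i\ge j$ are nonzero, and by \eqref{eq:G} their sum is less than $0.052h$. So $t_j-t_{j-1}>1.76h$. By downward induction this holds for all $j\ge2$. Together with \eqref{eq:right} and \eqref{eq:G}, it gives
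\begin{equation}\label{eq:apriori}
c_{t_1},\,c_{t_2}>1.76h,\qquad\sum_{i\ge2}(i-1)G(t_i)<0.07h,\qquad G(t_i)=0\ \text{ for }i>J .
\end{equation}

\textbf{Step 3: the point $t_1$.}
For $z\ge z_0$ let $\sigma_1(z)\le\sigma_2(z)$ be the solutions of $f(\sigma)=z$, and set both equal to $\log(3/2)$ for $z<z_0$. On $[z_0,\infty)$ the function $\sigma_1$ is convex and $\sigma_2$ is concave, so
\[
\phi(z)=z+\Lambda(z)-\sigma_2(z)+\sigma_1(z)
\]
is convex there. We have $c_s=L(s)+s-1-\#\{s':\tau(s')<s\}$. Counting only the times $s'\le\beta$, we obtain
\[
c_s\le h\phi(s/h)+o(h)\qquad\text{for }\beta<s\le h\log18 .
\]
By \eqref{eq:values},
\[
\phi(\log10)<\log\Bigl(\frac{100}9\cdot\frac{1.155}{2.42}\Bigr)<1.67,\qquad
\phi(\log18)<\log\Bigl(\frac{324}{17}\cdot\frac{1.07}{3.6}\Bigr)<1.74 .
\]
Convexity and \eqref{eq:apriori} then exclude $h\log10\le t_1\le h\log18$.

Suppose that $t_1<h\log10$. The convex function $z+\phi(z)$ equals $z_1$ at $z_0$ and is less than $3.973$ at $\log10$. Hence $t_2\le\tau(t_1)\le z_1h+o(h)$. For the same reason, all but $o(h)$ of the times $s\in(\beta,h\log10]$ satisfy $\tau(s)<\tau(\beta)<t_2$. By Step 2, $\tau(s)<t_2$ also on $[a,\beta]$. Therefore
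\[
c_{t_2}\le G(t_2)+t_2-h\log10+o(h)<1.73h,
\]
against \eqref{eq:apriori}. We conclude that $t_1>h\log18>2.89h$.

\textbf{Step 4: the vector $v$.}
By \eqref{eq:values}, $t_0=t_1^+>h\log3.6>A_0$. For $1\le j\le J$ put $y_j=y(t_j)$. By \eqref{eq:right}, \eqref{eq:apriori} and \eqref{eq:y},
\[
t_j\ge(j-1)k+2.82h,\qquad t_j\ge y_j\ge(j-1)k+2.68h>A_j .
\]
Finally, $F_i\ge G_i(t_i)$ for $i\le J$, and $G(t_i)=0$ for $i>J$. Summing \eqref{eq:right} and using \eqref{eq:y}, we obtain $v\ge\Psi_k(v)$ and $W(v)\ge W^+(t)$.
\end{proof}

\subsection{Regularity near the barrier}

Put $\eta_j=10^{-3}(j+1)^{-4}$ and $g_j=\mu_j+2\eta_j$. Put also $\hat g_0=g_0$ and $\hat g_j=g_j+g_j/(1-2g_j)$ for $j\ge1$. By \eqref{eq:mu},
\begin{equation}\label{eq:rho}
\sum_{j=0}^J(j+1)\hat g_j<0.9,\qquad\sum_{j=0}^J(j+1)^2\hat g_j\le C .
\end{equation}
Indeed, without the $\eta_j$ the first sum is less than $0.43+2.64\cdot0.171<0.882$, and the $\eta_j$ add less than $0.01$.

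When we deal with one coordinate of a vector, $L^*$ stands for $L$ if it is a coordinate $t_j$, and for $L'$ if it is a coordinate $y_j$.

\begin{definition}[Regularity]
Let $x$ be an integer with $1\le x\le h/20$. A typical partition is \emph{$x$-regular} if every coordinate $u$ of its barrier, of index $j$ say, satisfies
\begin{equation}\label{eq:regular}
L^*(u-\ell)-L^*(u)\le g_j\ell\qquad\text{for all integers }x\le\ell\le u-A_j .
\end{equation}
\end{definition}

\begin{lemma}\label{teo:regfocus}
An $x$-regular partition is $Cx$-focused, with $Z=W(\gamma)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{teo:barrier} and \ref{teo:rightchain}, it suffices to show that $W(v)\le Z+Cx$ for the vector $v=(t_j,y_j)$ of the latter. Write $\gamma=(t_j^*,y_j^*)$, and put
\[
\Delta_j=\max\{L(t_j)-L(t_j^*),0\},\qquad\Delta_j'=\max\{L'(y_j)-L'(y_j^*),0\},
\]
with $\Delta_0'=0$. Let $\Delta=\sum_j(\Delta_j+\Delta_j')$. From $\gamma=\Psi_{k+2}(\gamma)$ and $v\ge\Psi_k(v)$ we get
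\[
t_j^*-t_j\le(j+1)(\Delta+2),\qquad y_j^*-y_j\le(j+1)(\Delta+2)+2\Delta_j' .
\]
Since $t_j,y_j\ge A_j$, regularity and the monotonicity of $L$ and $L'$ give
\[
\Delta_j\le g_j\bigl((j+1)(\Delta+2)+x\bigr),\qquad\Delta_j'\le g_j\bigl((j+1)(\Delta+2)+2\Delta_j'+x\bigr).
\]
Hence $\Delta_j+\Delta_j'\le(j+1)\hat g_j(\Delta+2+x)$. Summing and using \eqref{eq:rho}, we find $\Delta\le9(x+2)$. By \eqref{eq:rho} again,
\[
W(v)-Z\le\sum_j(j+1)(\Delta_j+\Delta_j')\le Cx.\qedhere
\]
\end{proof}

The position of the barrier is random, so \eqref{eq:regular} is not a statement about fixed intervals. However, the barrier can be found without looking immediately to its left.

\begin{lemma}\label{teo:regprob}
For $1\le x\le h/20$, the $\PP_n$-probability of being typical but not $x$-regular is at most $C\exp(-\epsilon x^{1/9})$.
\end{lemma}

\begin{proof}
Fix one of the $2J+1$ coordinates, of index $j$. Denote by $u$ its value in the barrier, and put $p=u-A_j$ and $M=L^*(A_j)-L^*(u)$. Let $E$ be the set of partitions, of any size, that have a barrier, violate \eqref{eq:regular} at this coordinate, and satisfy $L(h/2)<2h$ and
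\begin{equation}\label{eq:cond}
L^*(A_j)<h,\qquad p\ge h/20,\qquad M\le(\mu_j+\eta_j)(p-1).
\end{equation}
Typical partitions satisfy these inequalities, because for them $M\le\mu_jp+2h^{3/4}$ and $\eta_jp\ge\epsilon h^{4/5}$. It is thus enough to bound the sum of the $2J+1$ probabilities $\PP_n(E)$.

Changing the sizes of the parts in $[h/2,h]$, within that interval, alters $L$ only on $(h/2,h]$ and $L'$ only at arguments at most $L(h/2)$. Since $A_0>h$ and $A_1>2h$, Lemma \ref{teo:transfer} applies to $E$. We may therefore work under $\PP$.

Fix a vector $v$ in the box. We have $\gamma=v$ if and only if $v$ is the only vector $v'\ge v$ in the box with $v'\le\Psi_V(v')$. This event involves $L$ and $L'$ only at points of the windows lying at or to the right of the corresponding coordinates of $v$.

Let $u$ now be the chosen coordinate of $v$. Consider the parts of $\lambda$ if $L^*=L$, and those of its conjugate otherwise. Condition on their multiplicities outside $[A_j,u)$ and on the number $M$ of parts in $[A_j,u)$. The remaining randomness affects $L^*$ only on $(A_j,u)$. It affects the other one of $L,L'$ only at arguments at most $L^*(A_j)$. The windows are disjoint and lie beyond $h$, so the conditioning determines whether both $\gamma=v$ and \eqref{eq:cond} hold. Assume that they do.

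Put $S_\ell=L^*(u-\ell)-L^*(u)$. The sequences $0\le S_1\le\dots\le S_p=M$ form a distributive lattice. Their conditional probabilities are proportional to the decreasing function $\exp(-\sum_\ell S_\ell/h)$, and the failure of \eqref{eq:regular} is an increasing event. By the FKG inequality \cite{FKG}, its probability is at most its probability under the uniform law on these sequences. We bound the latter in two ways.

First, under the uniform law the increments of $S$ are exchangeable. So $S_\ell/\ell$ is a reverse martingale with mean $M/p$. By Doob's inequality, \eqref{eq:regular} fails with probability at most $M/(pg_j)\le20L^*(A_j)/(h\eta_j)$. The mean of $L^*(A_j)$ under $\PP$ is at most $Ch6^{-j}$. Averaging and summing over $v$, we obtain
\begin{equation}\label{eq:bound1}
\PP(E)\le C(j+1)^4\,6^{-j}.
\end{equation}

Second, encode $S$ as a uniform arrangement of $M$ stars and $p-1$ bars. If $S_\ell>g_j\ell$, then the first $\lceil g_j\ell\rceil+\ell-1$ symbols contain at least $\lceil g_j\ell\rceil$ stars, a proportion of at least $g_j/(1+g_j)$. By \eqref{eq:cond} this exceeds the overall proportion of stars by at least $\eta_j/4$. Hoeffding's inequality for sampling without replacement \cite{Hoe} bounds the probability of this by $\exp(-\eta_j^2\ell/8)$. Summing over $\ell\ge x$ and over $v$ gives
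\begin{equation}\label{eq:bound2}
\PP(E)\le C\eta_j^{-2}\exp(-\eta_j^2x/8).
\end{equation}

Use \eqref{eq:bound2} when $j+1\le x^{1/9}$ and \eqref{eq:bound1} otherwise. The sum over all coordinates is at most $C\exp(-\epsilon x^{1/9})$, and this absorbs the error $CJe^{-\epsilon h}$ from Lemma \ref{teo:transfer}.
\end{proof}

\subsection{The depth and the cycle of a random partition}

\begin{theorem}[Typical depth and typical cycle]\label{teo:main}
There are absolute constants $C,\epsilon>0$ with the following property. Let $n=T_k+r$ with $k\ge1$ and $0\le r\le k$, and let $x\ge1$. With probability at least $1-C\exp(-\epsilon x^{1/20})$, a uniformly random partition $\lambda$ of $n$ satisfies both of the following:
\begin{enumerate}
\item[(i)] $d(\lambda)\ge D(n)-x\sqrt n$ and $\bigl|d(\lambda)-k\max\{r,k-r\}\bigr|\le xk$;
\item[(ii)] the necklace of the cycle reached by $\lambda$ has one of the forms \eqref{eq:necklace}, with $U$ of length at most $x$.
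\end{enumerate}
\end{theorem}

\begin{proof}
Let $n$ be large and let $x\le h/20$ be an integer. By Lemmas \ref{teo:typical}, \ref{teo:regfocus} and \ref{teo:regprob}, $\lambda$ is $Cx$-focused with probability at least $1-C\exp(-\epsilon x^{1/20})$. In that case Propositions \ref{teo:upper} and \ref{teo:focus} give
\[
km-Cxk\le d(\lambda)\le D(n)\le km+Ck,
\]
and (ii) holds with $Cx$ in place of $x$. Properties (i) and (ii) become weaker as $x$ grows, and they hold for every partition once $x\ge Ch$. Changing the constants therefore gives the statement for all $x$ and $n$.
\end{proof}

\begin{corollary}[Average depth]
The average depth of the partitions of $n$ is $k\max\{r,k-r\}+O(k)$, and it differs from $D(n)$ by $O(\sqrt n)$.
\end{corollary}

\begin{proof}
Integrate the estimate of Theorem \ref{teo:main} over $x$.
\end{proof}

\begin{corollary}[Giant component]
For all integers $n,x\ge1$ there are at most $2^{x+1}$ cycles which together attract all but a fraction $C\exp(-\epsilon x^{1/20})$ of the partitions of $n$. In particular, the largest component of the graph of the game contains a fraction of the partitions that is bounded below by a positive absolute constant.
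\end{corollary}

\begin{proof}
We may assume $x\le k$. In \eqref{eq:necklace} we may lengthen $U$ until it has exactly $x$ letters. For each $U$ and each of the two forms, the runs are determined by the number $r$ of ones. For the last assertion, fix $x$ so that the exceptional fraction is at most $1/2$.
\end{proof}

By contrast, the total number of components is at least $\binom{k+1}r/(k+1)$, which is exponential in $\sqrt n$ as long as $r/k$ stays away from $0$ and $1$.

\section{Triangular numbers}\label{sec:triangular}

In the classical case $n=T_k$ we can say more. The depths concentrate near the points of an arithmetic progression of step $k$, and this progression misses $D(n)$.

\begin{theorem}\label{teo:comb}
There is a constant $\zeta\in(0,1/2)$ such that, for a uniformly random partition $\lambda$ of $T_k$,
\[
d(\lambda)=k(k-1)-k(\xi+\zeta)+o(k)
\]
in probability as $k\to\infty$, where $\xi$ is a nonnegative integer that is bounded in probability. In particular, the error $O(\sqrt n)$ in Theorem \ref{teo:main} cannot be replaced by $o(\sqrt n)$.
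\end{theorem}

\begin{proof}
With probability tending to one, $\lambda$ is $\lceil\sqrt h\rceil$-regular, and hence $w$-focused with $w=O(\sqrt h)$ and $Z=W(\gamma)$. Then $d=d(\lambda)$ is of order $k^2$, so it is a late time. The only predecessor of $(k,k-1,\dots,1)$ other than itself is $(k+1,k-1,\dots,2)$. Thus $c_d=k-1$ and $c_{d+2}=k$. By \eqref{eq:pin}, there is an integer $j$ with
\begin{equation}\label{eq:phase}
jk-w-2\le d+Z\le jk .
\end{equation}

To find the limit of $Z/k$, consider \eqref{eq:psi} with real coordinates, with $J=\infty$ and $X=\kappa$, and with $\Lambda$ in place of $L$ and $L'$. The estimates of Lemma \ref{teo:barrier} show that this order-preserving map sends the box with windows $[\kappa-0.6,\kappa]$ and $[(i+1)\kappa-1,(i+1)\kappa]$ into itself, with the same margin. By Tarski's theorem it has a fixed point $\bar\gamma$. Define $\zeta=W(\bar\gamma)/\kappa$, so that $0<\zeta\le0.77/\kappa<1/2$.

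For corresponding coordinates $u$ of $\gamma$ and $\bar u$ of $\bar\gamma$, of index $i\le J$, typicality gives
\[
|L^*(u)-h\Lambda(\bar u)|\le g_i|u-h\bar u|+h^{3/4}.
\]
Let $\Delta$ be the sum of the left-hand sides. Since both vectors are fixed points, $|u-h\bar u|\le(i+1)(\Delta+C)$ for a coordinate $t_i$. For a coordinate $y_i$ the same bound holds with the additional term $2|L'(u)-h\Lambda(\bar u)|$. As in Lemma \ref{teo:regfocus}, we deduce from \eqref{eq:rho} that $\Delta\le0.9\Delta+CJh^{3/4}$. Hence $|Z-\kappa\zeta h|\le CJ^2h^{3/4}$, that is $Z=\zeta k+o(k)$.

Now \eqref{eq:phase} gives the formula, with $\xi=k-1-j$. We have $\xi\ge0$ because $d\le k(k-1)$ and $\zeta<1$. Finally, $\xi$ is bounded in probability by Theorem \ref{teo:main}.
\end{proof}

Iterating the limiting map numerically gives $\zeta\approx0.286$; this value is not used in the proofs.

By conjugation, all our results hold for a uniformly random monotone configuration of open mancala. They do not cover random compositions, for which the inequality $c_{t+1}\le c_t+1$ fails.

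We have not tried to optimize the exponent $1/20$. We also leave open whether the quantities that we have shown to be bounded in probability have limit laws.

\begin{conjecture}
The integer $\xi$ of Theorem \ref{teo:comb} converges in distribution. If $r/k\to\theta\in(0,1)$ with $\theta\ne1/2$, then the fraction of the partitions of $n$ lying in the largest component converges to a limit that does not depend on $\theta$.
\end{conjecture}

\end{document}
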